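\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,indentfirst,cite}
\newcommand{\pa}{\partial}
\newcommand{\al}{\langle}
\newcommand{\ar}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\title{Neumann Type Reduction and the Bounded Finite-Gap Solutions\\ of the Negative-Order Coupled Harry--Dym Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
The negative-order coupled Harry--Dym (ncHD) hierarchy with any number of components is reduced to Liouville integrable Neumann type systems on a real unit sphere for every real value of its parameter $\alpha$. This removes the earlier restriction $\alpha>1$ and covers the two-component Camassa--Holm (2CH) equation. The reduction is then shown to be exhaustive: every nonconstant real finite-gap solution that is bounded in all the times of the hierarchy comes from one of these systems, whether its spectral curve is smooth or singular. For almost every spectral polynomial, boundedness in the spatial variable alone is enough, although the spectral problem is in general not self-adjoint. Finally, it is proved that there are no exceptional polynomials for the 2CH equation with positive density, while exceptions do occur for the other signs.
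\end{abstract}

\section{Introduction}
\label{sec:1}
Several shallow water models are negative-order flows of soliton hierarchies. Such flows are nonlocal, and one way to solve them is to replace them by commuting finite-dimensional integrable systems. The model for this procedure is the Korteweg--de Vries equation, whose real finite-gap potentials correspond to the trajectories of the Neumann system on a sphere \cite{Moser,Veselov,Mumford}. In this paper, we establish a two-way correspondence of this kind for the negative-order coupled Harry--Dym (ncHD) hierarchy.

The two-component Camassa--Holm (2CH) equation \cite{OR,CLZ,CI}
\begin{equation}\label{2CH}
\tilde m_t+2\tilde m\tilde u_x+\tilde m_x\tilde u+\rho\rho_x=0,\qquad \rho_t+(\rho\tilde u)_x=0,\qquad \tilde m=\tilde u-\tilde u_{xx},
\end{equation}
extends the Camassa--Holm (CH) equation \cite{CH} by a density $\rho$. It is the first negative flow of the spectral problem
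\begin{equation}\label{sp}
\phi_{xx}+Q(\lambda)\phi=0,\qquad Q(\lambda)=\alpha+\lambda u_1+\cdots+\lambda^mu_m,
\end{equation}
with $m=2$, $\alpha=-\frac14$ and $u_2=\rho^2$. For general $m$ and $\alpha$, the negative flows form the ncHD hierarchy \cite{AF,MB,HI}.

Using the nonlinearization of Lax pairs \cite{Cao}, Chen \cite{Chen} reduced the two-component ncHD hierarchy to backward Neumann type systems on a unit sphere. That reduction requires $\alpha>1$, so it misses Eq.~(\ref{2CH}). Bolsinov, Konyaev and Matveev \cite{BKM} later reduced a wider family of equations to St\"ackel systems with a flat indefinite metric, and jet-density of the resulting solutions is known in several cases \cite{QS}. Konyaev and Matveev \cite{KM} derived the classical Neumann correspondence from a general property of such systems. The study of the analogous systems on the sphere, in the region where the separation variables are real and distinct, is proposed in \cite[Sec.~5.2]{BKM2}. The St\"ackel systems also have unbounded trajectories, and it remains to decide which real finite-gap solutions are bounded. For the CH equation this was studied in \cite{GH}. The closest result is due to Eckhardt, Gesztesy, Holden, Kostenko and Teschl \cite{EGHKT}. For $m=2$, $\alpha<0$, $u_2>0$ and a nonsingular curve with suitably ordered real branch points, they identified the bounded solutions with a real torus. Their proof uses a self-adjoint form of Eq.~(\ref{sp}), which is not available for general $m$ and general signs.

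The purpose of this study is to treat all $m$, all real $\alpha$ and both signs of $u_m$. We first enlarge the constraint of \cite{Chen} by lower-order terms. The parameter $\alpha$ then becomes an energy that can take any real value on the same unit sphere (Proposition~\ref{p:forward}). The potentials that appear are of the separable type known from \cite{Braden,Woj}. Our main results go in the opposite direction. A nonconstant real finite-gap solution is bounded in all times if and only if it comes from a relatively compact Neumann type orbit, with no assumption on the spectral curve (Proposition~\ref{p:converse}). For almost every spectral polynomial, boundedness in $x$ alone gives the same conclusion (Proposition~\ref{p:generic}). For the 2CH equation with $\rho>0$ this holds for every spectral polynomial, and examples show that ``almost every'' cannot be dropped in general. The resulting rule, one divisor point on each of $n$ real ovals, is the counterpart of the Dubrovin--Natanzon condition for the KP equation \cite{DN}. Here, however, the number $n$ of flows may be smaller than the genus, and the curve may have nonreal branch points.

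The article is arranged as follows. In Sec.~\ref{sec:2}, we recall the hierarchy and describe its finite-gap solutions by polynomial Lax matrices. The Neumann type systems are constructed in Sec.~\ref{sec:3} and are mapped to the hierarchy in Sec.~\ref{sec:4}. Section~\ref{sec:5} proves the converse, and Sec.~\ref{sec:6} deals with boundedness in $x$ alone.

\section{ncHD Hierarchy and Its Polynomial Lax Matrices}
\label{sec:2}
Let $m\geq1$ and $\alpha\in\R$, and let the potentials $u_i$ be real and smooth with $u_m$ nowhere zero. For $m=2$ we write $(u_1,u_2)=(u,v)$. The symbol $[f]_{\leq0}$ denotes the part with nonpositive powers in the expansion of $f$ at $\lambda=0$. The symbols $[f]_{\geq0}$ and $[f]_{\geq1}$ denote the parts with nonnegative and positive powers in the expansion at $\lambda=\infty$.

We write Eq.~(\ref{sp}) as $\varphi_x=U\varphi$, and for a function $b(x,\lambda)$ we put
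$$
U=\begin{pmatrix}0&1\\-Q&0\end{pmatrix},\qquad
V[b]=\begin{pmatrix}-\frac12b_x&b\\-\frac12b_{xx}-Qb&\frac12b_x\end{pmatrix},\qquad
\cL b=\tfrac12b_{xxx}+2Qb_x+Q_xb .
$$
Then
\begin{equation}\label{zc}
U_t-V[b]_x+[U,V[b]]=(\cL b-Q_t)\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\det V[b]=\tfrac12bb_{xx}-\tfrac14b_x^2+Qb^2 .
\end{equation}
A backward Lenard chain is a series $\beta=1+\beta_1\lambda+\beta_2\lambda^2+\cdots$ with $\cL\beta=0$. The ncHD hierarchy is
\begin{equation}\label{hier}
Q_{t_k}=\cL b^{(k)},\qquad b^{(k)}=[\lambda^{-k}\beta]_{\leq0},\qquad k\geq0 .
\end{equation}
Here $t_0=x$, and $t_k$ is the variable $t_{-k-2}$ of \cite{Chen}. Multiplying $\beta$ by a constant series $D=1+D_1\lambda+\cdots$ changes the constants of integration and replaces $\pa_{t_k}$ by $\sum_{i\leq k}D_i\pa_{t_{k-i}}$. We identify solutions that differ by such a triangular change of times. For $m=2$ and $w=-\beta_1$, the first flow is
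\begin{equation}\label{first}
u_{t_1}=v_x-2uw_x-u_xw,\qquad v_{t_1}=-2vw_x-v_xw,\qquad u-(2\alpha+\tfrac12\pa_x^2)w=F_1,
\end{equation}
where $F_1$ is the coefficient of $\lambda$ in $\det V[\beta]$ and does not depend on $x$. If $\alpha=-\frac14$ and $F_1=0$, the substitution $w=2\tilde u$, $v=\rho^2$, $t_1=t/2$ gives Eq.~(\ref{2CH}).

A potential is called \emph{finite-gap} if $\cL B=0$ has a real polynomial solution $B=1+B_1\lambda+\cdots+B_n\lambda^n$ with $B_n\not\equiv0$. The highest coefficient of this equation says that $u_mB_n^2$ is constant, so $B_n$ has no zeros. Hence $V=V[B]$ lies in the set $\cM_n$ of real polynomial matrices
$$
V=\begin{pmatrix}A&B\\C&-A\end{pmatrix},\quad A(0)=0,\quad B(0)=1,\quad \deg A\leq n,\quad \deg B=n,\quad \deg C=n+m .
$$
This is the polynomial formalism of \cite{Mumford,GH}, and we include the proofs of the facts that we need. The polynomial
$$
R=\det V=-A^2-BC
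$$
is independent of $x$, has degree $2n+m$, and satisfies $R(0)=\alpha$. We put $M_R=\{V\in\cM_n:\det V=R\}$.

Conversely, define on $\cM_n$ the polynomial $Q=-C(0)-[C/B]_{\geq1}$ and the vector field
\begin{equation}\label{X0}
X_0:\qquad A_x=C+QB,\qquad B_x=-2A,\qquad C_x=-2QA .
\end{equation}
It is tangent to $\cM_n$, because $C+QB$ has degree at most $n$ and vanishes at $0$. Its integral curves are exactly the matrices $V[B]$ with $\cL B=0$. Interpreting $x$-derivatives by Eq.~(\ref{X0}), we set $b=[\lambda^{-k}B]_{\leq0}$, $a=-\frac12b_x$, and
\begin{equation}\label{Xk}
X_k:\qquad V_{t_k}=[V[b],V].
\end{equation}
In components,
$$
A_{t_k}=bA_x-a_xB,\qquad B_{t_k}=2(aB-bA),\qquad C_{t_k}=2\big((a_x-Qb)A-aC\big).
$$
These expressions obey the degree bounds of $\cM_n$. They are polynomials vanishing at $0$, since the commutator also equals $-[V[\lambda^{-k}B-b],V]$. Thus $X_k$ is an analytic vector field on $\cM_n$ that preserves $R$, and $X_k=0$ for $k\geq n$.

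We call $V$ \emph{reduced} if $V(\lambda)\neq0$ for all $\lambda\in\C$. This is automatic if $R$ has simple zeros. In general $V=DV'$ with $V'$ reduced and $D(0)=1$. The flows preserve $D$, and $V'$ gives the same $Q$ up to a triangular change of times.

We call $V$ \emph{simple} if $B$ has simple zeros $\mu_1,\dots,\mu_n$ and all $y_j=A(\mu_j)$ are nonzero. Note that $y_j^2=-R(\mu_j)$. Near a simple point, $R$ and the $\mu_j$ are local coordinates on $\cM_n$, since they determine $B$, then $A$ by interpolation, and then $C$. On $M_R$ we there consider the closed forms
\begin{equation}\label{theta}
\theta_l=-\sum_{j=1}^n\frac{\mu_j^{l-1}\,d\mu_j}{2y_j},\qquad 0\leq l\leq n .
\end{equation}
By Eq.~(\ref{Xk}), $X_k\mu_j=2y_jb(\mu_j)/B_\lambda(\mu_j)$. Hence $\theta_l(X_k)$ is the sum of the residues of $\lambda^{l-1}b\,d\lambda/B$ at $0$ and $\infty$. Since $b/B=\lambda^{-k}+O(\lambda)$ at $0$ and $b(\infty)=B_k$, we obtain
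\begin{equation}\label{abel}
\theta_l(X_k)=\delta_{lk}\quad(l<n),\qquad \theta_n(X_k)=-B_k/B_n,\qquad 0\leq k<n .
\end{equation}

\begin{proposition}\label{p:frame}
The fields $X_k$ commute, and along their joint flow $Q$ solves Eq.~(\ref{hier}) with $\beta=B$. Near a reduced point, $M_R$ is an $n$-dimensional manifold with the frame $X_0,\dots,X_{n-1}$.
\end{proposition}
\pf By Eq.~(\ref{abel}), the $X_k$ are dual to closed forms on the simple points. They therefore commute on this dense subset of $\cM_n$, and hence everywhere. The compatibility of Eqs.~(\ref{X0}) and (\ref{Xk}) means that the matrix in Eq.~(\ref{zc}) commutes with $V$. As $B\not\equiv0$, this gives $Q_{t_k}=\cL b$.

Let $V$ be reduced. In $\delta R=-2A\,\delta A-C\,\delta B-B\,\delta C$, the variations $\delta A$ and $\delta B$ represent arbitrary classes modulo $B$, and $A$ and $C$ generate the unit ideal modulo $B$. Since $\delta C$ is arbitrary, $\det$ is a submersion at $V$, with fibres of dimension $n$. Suppose that $\sum_{k<n}\xi_kX_k=0$ at $V$, and let $b=\sum\xi_k[\lambda^{-k}B]_{\leq0}$. Then $V[b]$ commutes with $V$, so $V[b]=(b/B)V$. Because $V$ has no zeros, $b/B$ has no poles in $\C\setminus\{0\}$. Thus $B$ divides $\lambda^{n-1}b$, a polynomial of degree less than $n$. It follows that $b=0$ and $\xi=0$. \epf

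\begin{lemma}\label{l:red}
Let $V=V[B]$ be reduced. Then every polynomial solution of $\cL\tilde B=0$ is $B$ times a polynomial with constant coefficients. Moreover, $V(x)$ is simple for a dense set of $x$.
\end{lemma}
\pf The highest coefficient of any solution that is a formal Laurent series in $\lambda^{-1}$ is a constant multiple of $|u_m|^{-1/2}$. Successive subtraction gives $\tilde B=f(\lambda)B$ with $f$ independent of $x$, and hence rational. As $V[\tilde B]=fV$ is a polynomial and $V$ has no zeros, $f$ is a polynomial.

If $R(e)=0$, then $V(e)$ is nonzero and nilpotent, and it evolves by conjugation. Hence
\begin{equation}\label{nil}
V(e)=\begin{pmatrix}-\phi\phi_x&\phi^2\\-\phi_x^2&\phi\phi_x\end{pmatrix}
\end{equation}
for a nontrivial complex solution $\phi$ of Eq.~(\ref{sp}) at $\lambda=e$. The zeros of $\phi$ are isolated, so $B$ and $R$ are coprime outside a discrete set of $x$. If $B$ had a multiple zero throughout an interval, it would have a smooth multiple zero $\mu(x)$ on a subinterval. Differentiating $B(\mu(x),x)=0$ would give $A(\mu)=0$ and $R(\mu)=0$ there, which is impossible. \epf

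Thus a finite-gap potential determines its reduced matrix $V$, its \emph{order} $n$ and its \emph{spectral polynomial} $R$. Order zero corresponds to constant potentials, and we assume $n\geq1$. A \emph{finite-gap solution} is a joint trajectory $V(t)$, $t=(t_0,\dots,t_{n-1})$, of reduced matrices. A potential on the $x$-line, or a solution on $\R^n$, is called \emph{bounded} if all the $u_i$ and $B_j$ are bounded. The $B_j$ are the nonlocal variables of the hierarchy, such as the velocity in Eq.~(\ref{2CH}). They are automatically bounded if $1/u_m$ and the $u_i$ with all their $x$-derivatives are bounded, because $\det V[B]=R$ expresses $B_n,B_{n-1},\dots$ recursively through these quantities.

\begin{lemma}\label{l:bdd}
A finite-gap potential or solution is bounded if and only if its orbit is relatively compact in $M_R$.
\end{lemma}
\pf Suppose that it is bounded. For small real $\lambda$ we have $B\geq\frac12$, and $f=\sqrt B$ satisfies $f_{xx}=Rf^{-3}-Qf$ by Eq.~(\ref{zc}). Hence $f$ and $f_{xx}$ are bounded on the $x$-line, uniformly in the other times, and so is $f_x$. Therefore $A=-ff_x$ and $C=-(R+A^2)/B$ are bounded for these $\lambda$, and so are their coefficients. The product of the leading coefficients of $B$ and $C$ is a nonzero constant, so neither approaches zero. The converse is clear. \epf

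\section{Nonlinearization of Lax Pairs}
\label{sec:3}
Let $N=n+1\geq2$, let $\lambda_1,\dots,\lambda_N$ be distinct nonzero real numbers, and let $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N)$. For $\xi,\eta\in\R^N$ we set
$$
S_\lambda(\xi,\eta)=\sum_{j=1}^N\frac{\lambda_j\xi_j\eta_j}{\lambda_j-\lambda}
=\sum_{k\geq0}\al\Lambda^{-k}\xi,\eta\ar\lambda^k=-\sum_{k\geq1}\al\Lambda^k\xi,\eta\ar\lambda^{-k},
$$
where the two series hold near $0$ and near $\infty$, respectively. The phase space is the open subset
$$
\Omega=\{(p,q)\in\R^{2N}:\ \al p,p\ar=1,\ \al p,q\ar=0,\ \al\Lambda p,p\ar\neq0\}
$$
of $TS^{N-1}$. We fix real constants $c_1,\dots,c_m$ with $c_m\neq0$, and put
$$
K(\lambda)=\sum_{i=1}^mc_i\lambda^{i-2},\qquad \beta=S_\lambda(p,p),\qquad E=[K/\beta]_{\geq0},\qquad \cU(p)=E|_{\lambda=0}.
$$
The constraint between the potentials and the eigenfunctions is
\begin{equation}\label{con}
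\lambda u_1+\cdots+\lambda^mu_m=W(\lambda):=[K/\beta^2]_{\geq1}.
\end{equation}
We introduce the Lax matrix and its determinant
\begin{equation}\label{lax}
V_\lambda=\begin{pmatrix}-S_\lambda(p,q)&\beta\\-S_\lambda(q,q)-E&S_\lambda(p,q)\end{pmatrix},\qquad
F(\lambda)=\det V_\lambda=\sum_{k\geq0}F_k\lambda^k .
\end{equation}
These formulas make sense wherever $\al\Lambda p,p\ar\neq0$, and on $\Omega$ we have $F_0=\al q,q\ar+\cU(p)$. The backward Neumann type systems are
\begin{equation}\label{Yk}
Y_k:\qquad p_{t_k}=\frac12\frac{\pa F_k}{\pa q},\qquad q_{t_k}=-\frac12\frac{\pa F_k}{\pa p},\qquad k\geq0 .
\end{equation}

For $m=2$, the constraint and the potential energy read
\begin{equation}\label{con2}
u=\frac{c_1}{\al\Lambda p,p\ar^2}-\frac{2c_2\al\Lambda^2p,p\ar}{\al\Lambda p,p\ar^3},\qquad
v=\frac{c_2}{\al\Lambda p,p\ar^2},\qquad
\cU=\frac{c_2\al\Lambda^2p,p\ar}{\al\Lambda p,p\ar^2}-\frac{c_1}{\al\Lambda p,p\ar}.
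\end{equation}
On the level $F_0=\alpha$ in $\Omega$, the first two systems are
\begin{equation}\label{N0}
p_x=q,\qquad q_x=-(\alpha+u\Lambda+v\Lambda^2)p,
\end{equation}
and
\begin{equation}\label{N1}
\begin{aligned}
p_{t_1}&=\Lambda^{-1}q+\al\Lambda^{-1}p,p\ar q-\al\Lambda^{-1}p,q\ar p,\\
q_{t_1}&=\big(v\al\Lambda p,p\ar-\al\Lambda^{-1}q,q\ar\big)p-\alpha\Lambda^{-1}p-v\Lambda p\\
&\quad-\al\Lambda^{-1}p,p\ar(u\Lambda+v\Lambda^2)p+\al\Lambda^{-1}p,q\ar q .
\end{aligned}
\end{equation}
The systems of \cite{Chen} are the case $(c_1,c_2)=(0,1)$. In that case the Cauchy--Schwarz inequality gives $\cU\geq1$, which is the source of the restriction on $\alpha$. The term with $c_1$ is Braden's potential \cite{Braden}.

To connect these systems with Sec.~\ref{sec:2}, we put
$$
\Pi(\lambda)=\prod_{j=1}^N\Big(1-\frac{\lambda}{\lambda_j}\Big),\qquad
\kappa_j=\prod_{i\neq j}\Big(1-\frac{\lambda_j}{\lambda_i}\Big),\qquad
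\Phi(p,q)=\Pi(\lambda)V_\lambda .
$$
Then $\Phi$ maps $\Omega$ to $\cM_n$, and $B_n$ is a nonzero constant multiple of $\al\Lambda p,p\ar$.

\begin{lemma}\label{l:id}
Let $V\in\cM_n$ and $(p,q)\in\R^{2N}$. Then $(p,q)\in\Omega$ and $V=\Phi(p,q)$ if and only if
\begin{equation}\label{id}
V(\lambda_j)=\kappa_j\begin{pmatrix}-p_jq_j&p_j^2\\-q_j^2&p_jq_j\end{pmatrix}\quad(1\leq j\leq N),\qquad
\frac{\det V}{\Pi^2}=K+O(\lambda^{-2})\quad(\lambda\to\infty).
\end{equation}
In this case the polynomial $Q$ attached to $V$ equals $F_0+W$.
\end{lemma}
\pf By partial fractions, the first condition says that $V/\Pi$ has the form (\ref{lax}) with some polynomial $\tilde E$ in place of $E$. The conditions $B(0)=1$, $A(0)=0$ and $\deg B=n$ then give $(p,q)\in\Omega$. At infinity, $\det V/\Pi^2=\beta\tilde E+O(\lambda^{-2})$, and $\beta$ has a simple zero. So the second condition is equivalent to $\tilde E=K/\beta+O(\lambda^{-1})$, that is, to $\tilde E=E$. Finally, $-C(0)=F_0$ and $-C/B=K/\beta^2+O(1)$ at infinity. \epf

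\begin{proposition}\label{p:int}
The fields $Y_k$ are tangent to $\Omega$. There $\Phi$ maps $Y_k$ to $\sum_{i\leq k}D_iX_{k-i}$, where $\sum D_i\lambda^i=1/\Pi$. The $F_k$ are in involution on $\Omega$, and $F_0,\dots,F_{N-2}$ are independent on a dense open set. Hence the systems (\ref{Yk}) are completely integrable in the Liouville sense.
\end{proposition}
\pf The field $\sum D_iX_{k-i}$ is Eq.~(\ref{Xk}) with $b=b^{(k)}=[\lambda^{-k}B/\Pi]_{\leq0}$. Follow it from a point $\Phi(p,q)$, and transport the eigenfunctions by
\begin{equation}\label{lin}
\begin{pmatrix}p_j\\q_j\end{pmatrix}_{t_k}=V[b^{(k)}]\big|_{\lambda=\lambda_j}\begin{pmatrix}p_j\\q_j\end{pmatrix}.
\end{equation}
The matrix $V(\lambda_j)$ is conjugated by the unimodular fundamental matrix of this linear system, and $\det V$ is conserved. So both conditions in Eq.~(\ref{id}) persist. By Lemma~\ref{l:id}, Eq.~(\ref{lin}) defines a vector field tangent to $\Omega$ with the stated image under $\Phi$.

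We now identify this field with $Y_k$. Put $s_j=\lambda_j/(\lambda_j-\lambda)$ and $a=-S_\lambda(p,q)$. Since $s_j=O(\lambda^{-1})$ at infinity,
$$
\frac{\pa E}{\pa p_j}=-2p_j[s_jK/\beta^2]_{\geq0}=-2p_j[s_jW]_{\geq0}=-2p_js_j\big(Q(\lambda)-Q(\lambda_j)\big).
$$
Equation~(\ref{X0}) gives $\beta_x=-2a$ and $a_x=-S_\lambda(q,q)-E+Q(\lambda)\beta$. At points of $\Omega$ we therefore have
$$
\frac12\frac{\pa F}{\pa q_j}=s_j(ap_j+\beta q_j),\qquad
-\frac12\frac{\pa F}{\pa p_j}=s_j\big((a_x-Q(\lambda_j)\beta)p_j-aq_j\big).
$$
For a power series $f$, the coefficient of $\lambda^k$ in $s_jf$ is the value of $[\lambda^{-k}f]_{\leq0}$ at $\lambda_j$. Taking this coefficient shows that Eqs.~(\ref{Yk}) and (\ref{lin}) coincide.

Being tangent to the symplectic submanifold $\Omega$, the field $Y_k$ is the Hamiltonian field of $\frac12F_k|_\Omega$. It preserves $F=R/\Pi^2$, which proves involutivity.

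For independence, let all $p_j\neq0$ and let $\mu$ be a zero of $B$, so that $\Pi(\mu)\neq0$. The vector $\xi$ with components $\lambda_jp_j/(\lambda_j-\mu)$ is nonzero and satisfies $\al\xi,p\ar=0$. Hence $A(\mu)=-\Pi(\mu)\al\xi,q\ar$ is a nonzero linear function of $q\perp p$. Thus $\Phi(p,q)$ is reduced on a dense open set, and there $Y_0,\dots,Y_{n-1}$ are independent by Proposition~\ref{p:frame}. \epf

\section{From the Neumann Type Systems to the ncHD Hierarchy}
\label{sec:4}
Since the flows (\ref{Yk}) commute, they have joint (involutive) solutions. These solve the hierarchy whose parameter is the value of $F_0$, and this value can be prescribed.

\begin{proposition}\label{p:forward}
Let $\alpha$ be any real number, and put $c_2=0$ if $m=1$.
\begin{itemize}
\item[(i)] Every involutive solution of Eq.~(\ref{Yk}) on the level $\Omega_\alpha=\{F_0=\alpha\}\subset\Omega$ gives, through Eq.~(\ref{con}), a solution of the ncHD hierarchy (\ref{hier}) with $\beta_j=\al\Lambda^{-j}p,p\ar$.
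\item[(ii)] The level $\Omega_\alpha$ is nonempty whenever $c_1/\lambda_1>c_2-\alpha$.
\item[(iii)] It is compact if the $\lambda_j$ have one sign, and also for arbitrary $\Lambda$ if $m=2$ and $c_2>0$. The solutions in (i) then exist for all times and are bounded with all their derivatives.
\end{itemize}
\end{proposition}
\pf Part (i) follows from Lemma~\ref{l:id} and Propositions~\ref{p:frame} and \ref{p:int}. At $p=(1,0,\dots,0)^T$ we have $K/\beta=K(1-\lambda/\lambda_1)$, so $\cU=c_2-c_1/\lambda_1<\alpha$. Choosing $q\perp p$ with $\al q,q\ar=\alpha-\cU$ proves (ii).

If the $\lambda_j$ have one sign, then $\al\Lambda p,p\ar$ has no zeros on the sphere. If $m=2$ and $c_2>0$, Eq.~(\ref{con2}) shows that $\cU\to+\infty$ as $\al\Lambda p,p\ar\to0$, while $\cU\leq\alpha$ on $\Omega_\alpha$. In both cases $\al\Lambda p,p\ar$ stays away from zero on $\Omega_\alpha$. Then $\cU$ and $q$ are bounded there, which proves (iii). \epf

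\begin{corollary}\label{c:2CH}
Let $m=2$ and $c_2>0$. Let $(p,q)(x,t_1)$ be an involutive solution of Eqs.~(\ref{N0}) and (\ref{N1}) on $\Omega_{-1/4}$, and let
$$
F_1=-\tfrac14\al\Lambda^{-1}p,p\ar+\al\Lambda^{-1}q,q\ar-c_2\al\Lambda p,p\ar^{-1}
$$
be its second integral. Then
\begin{equation}\label{sol}
\tilde u=-\tfrac12\al\Lambda^{-1}p,p\ar-F_1,\qquad \rho=\frac{\sqrt{c_2}}{|\al\Lambda p,p\ar|},\qquad p=p(x+F_1t,\,t/2),
\end{equation}
is a smooth bounded solution of the 2CH equation (\ref{2CH}) on $\R^2$.
\end{corollary}
\pf Replace $\beta$ by $(1+2F_1\lambda)\beta$. The constant in Eq.~(\ref{first}) becomes $F_1+4\alpha F_1=0$, the function $w$ becomes $-\beta_1-2F_1$, and $\pa_{t_1}$ becomes $\pa_{t_1}+2F_1\pa_x$. It remains to set $w=2\tilde u$, $v=\rho^2$ and $t_1=t/2$. \epf

\section{From the ncHD Hierarchy Back to the Neumann Type Systems}
\label{sec:5}
We now show that the construction misses no nonconstant bounded finite-gap solution. A \emph{gap} of $R$ is a bounded component of $\{\lambda\in\R:R(\lambda)<0\}$ whose closure does not contain $0$. A matrix $V\in M_R$ is \emph{admissible} if the $n$ zeros of $B$ lie in $n$ different gaps. Self-adjointness is replaced by the following observation: the commuting flows can move the zeros of $B$ freely, as long as these avoid the zeros of $R$.

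\begin{proposition}\label{p:converse}
Consider a real finite-gap solution of order $n\geq1$, whose spectral polynomial $R$ may have multiple or nonreal zeros. The following statements are equivalent.
\begin{itemize}
\item[(a)] The solution exists for all $t\in\R^n$ and is bounded.
\item[(b)] Its orbit contains an admissible matrix.
\item[(c)] For some $\Lambda$ and $K$, it is given through Eq.~(\ref{con}) by an orbit of the systems (\ref{Yk}) in $\Omega_\alpha$ on which $\al\Lambda p,p\ar$ stays away from zero.
\end{itemize}
In (c) one can take $N=n+1$, with the $\lambda_j$ among the endpoints of the gaps. If $m=2$ and $v>0$, the condition on $\al\Lambda p,p\ar$ is automatic.
\end{proposition}
\pf (a)$\Rightarrow$(b). By Lemma~\ref{l:bdd}, the closure $\cK$ of the orbit is a compact invariant subset of $M_R$. Let $\mathcal P$ be the $n$-dimensional manifold of real polynomials of degree $n$ that equal $1$ at $0$ and are coprime to $R$. Let $\mathcal B$ be the set of entries $B$ of the matrices in $\cK$. By compactness, $\mathcal B\cap\mathcal P$ is closed in $\mathcal P$.

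It is also open. Indeed, if $V\in\cK$ has $B\in\mathcal P$, then $A$ is invertible modulo $B$, and
$$
X_kB\equiv-2A\,[\lambda^{-k}B]_{\leq0}\pmod B .
$$
The Laurent polynomials $[\lambda^{-k}B]_{\leq0}$, $0\leq k<n$, form a basis of $\R[\lambda]/(B)$. Hence $X_0B,\dots,X_{n-1}B$ are independent, and the flows carry $B$ onto a neighbourhood in $\mathcal P$.

By Lemma~\ref{l:red}, the orbit contains a point with $B\in\mathcal P$. The whole component of $\mathcal P$ through this $B$ lies in $\mathcal B$. So $B_n=(-1)^n/(\mu_1\cdots\mu_n)$ is bounded away from $0$ and $\infty$ on that component. The real zeros of $\lambda R$ cut the real line into open intervals, and we can exclude three configurations.

First, $B$ has no nonreal zero. Otherwise we could move that zero and its conjugate to infinity, avoiding the real axis and the zeros of $R$, and obtain $B_n\to0$. Second, no interval contains two zeros of $B$, counted with multiplicity. Otherwise we could merge them and split them into a conjugate pair. Third, no zero of $B$ lies in an interval that is unbounded or ends at $0$. Otherwise we could move it to $\infty$ or to $0$. Since $R(\mu_j)=-A(\mu_j)^2<0$, the intervals occupied by the $\mu_j$ are different gaps.

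(b)$\Rightarrow$(c). In the variable $z=1/\lambda$, the occupied gaps become disjoint bounded intervals $(z_j^-,z_j^+)$ whose closures do not contain $0$. We number them increasingly and write $\nu_j=1/\mu_j\in(z_j^-,z_j^+)$. Choose $1/\lambda_j=z_j^-$ for $j\leq n$, and $1/\lambda_N=z_n^+$. Then
$$
1/\lambda_1<\nu_1<1/\lambda_2<\cdots<\nu_n<1/\lambda_N .
$$
By this interlacing, all the coefficients $r_j=B(\lambda_j)/\kappa_j$ in
$$
\frac B\Pi=z\,\frac{\prod_{j=1}^n(z-\nu_j)}{\prod_{j=1}^N(z-1/\lambda_j)}=z\sum_{j=1}^N\frac{r_j}{z-1/\lambda_j}
$$
are positive. Set $p_j=\sqrt{r_j}$ and $q_j=-A(\lambda_j)/(\kappa_jp_j)$. Since $R(\lambda_j)=0$, we get $C(\lambda_j)=-\kappa_jq_j^2$. Let $K$ consist of the terms of degree at least $-1$ in the expansion of $R/\Pi^2$ at infinity; its degree is $m-2$. Lemma~\ref{l:id} gives $V=\Phi(p,q)$ with $(p,q)\in\Omega_\alpha$. By Proposition~\ref{p:int}, $\Phi$ maps the Neumann type orbit through $(p,q)$ into the orbit of $V$.

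It remains to keep $\al\Lambda p,p\ar$ away from zero. At a real zero $e\neq0$ of $R$, the flows conjugate the nilpotent matrix $V(e)$ by elements of $SL(2,\R)$, so $B(e)$ never changes sign. Thus the monic polynomial $\hat B(z)=z^nB(1/z)$ satisfies
$$
(-1)^{n-j}\hat B(z_j^-)\leq0\leq(-1)^{n-j}\hat B(z_j^+),\qquad 1\leq j\leq n,
$$
on the whole orbit. The inequalities are strict at the admissible point, and hence for every nontrivial convex combination with that point. Such a combination has one zero in each $(z_j^-,z_j^+)$. Passing to the limit, we find $\hat B=\prod(z-\nu_j)$ with $\nu_j\in[z_j^-,z_j^+]$ everywhere on the orbit. So $|B_n|=\prod|\nu_j|$ has a positive lower bound, and so does $|\al\Lambda p,p\ar|$. Since $F_0=\alpha$, the Neumann type orbit stays in a compact subset of $\Omega$. It therefore exists for all times and covers the orbit of $V$.

(c)$\Rightarrow$(a). As just noted, the Neumann type orbit is complete and relatively compact in $\Omega$. Its image under $\Phi$ is a fixed polynomial multiple of the reduced solution, which is therefore complete and bounded. The last assertion follows from Proposition~\ref{p:forward}(iii). \epf

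\begin{corollary}\label{c:tori}
Let $R$ have simple zeros and $g$ gaps. The bounded solutions with spectral polynomial $R$ fill exactly $\binom gn$ tori of dimension $n$, and they are quasi-periodic. For $m=2$, where $R$ has $2n+2$ zeros, bounded solutions exist only in the following cases:
\begin{center}
\begin{tabular}{llc}
signs&zeros of $R$&number of tori\\ \hline
$v>0,\ \alpha>0$&all real&$n+1$\\
$v>0,\ \alpha>0$&exactly one nonreal pair&$1$\\
$v>0,\ \alpha\leq0$&all real&$1$\\
$v<0,\ \alpha>0$&all real&$1$\\
$v<0,\ \alpha\leq0$&all real, the nonzero ones of one sign&$1$
\end{tabular}
\end{center}
\end{corollary}
\pf The closed gaps are disjoint, and the curve $y^2=-R(\lambda)$ has a real oval over each of them. Choose $n$ gaps. One point $(\mu_j,y_j)$ on each of their ovals determines $B$, then $A$ by interpolation, and then $C=-(R+A^2)/B$. These matrices form an $n$-torus in the $n$-manifold $M_R$, which is therefore a component of $M_R$. The commuting frame of Proposition~\ref{p:frame} identifies it with a single orbit $\R^n/\Gamma$, where $\Gamma$ is a lattice. By Proposition~\ref{p:converse}, there are no other bounded orbits. The table follows by counting gaps, since $R(0)=\alpha$ and the leading coefficient of $R$ has the sign of $v$. \epf

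For $\alpha<0$, the third row is the torus of \cite{EGHKT}.

\section{Potentials Bounded in the Spatial Variable}
\label{sec:6}
Proposition~\ref{p:converse} uses all the flows. For a single equation of the hierarchy, one would like to assume only that the initial potential is bounded. The obstruction is a resonance: the closure of the $x$-orbit may be a torus of dimension less than $n$ inside a noncompact component of $M_R$. We exclude this for almost every $R$ by a lemma on periods. Differentiation of periods with respect to the branch points is a known tool in nonresonance questions; compare \cite{Krichever}.

Let $d=2n+m$. Let $\mathcal O$ be a small ball of complex polynomials $R=r\prod_{a=1}^d(\lambda-e_a)$ with simple zeros, over which the affine curves $y^2=-R(\lambda)$ form a topologically trivial family. For integer cycles $\gamma_1,\dots,\gamma_k$ on these curves, we put
$$
\bP(f)=\Big(\oint_{\gamma_i}\frac{f\,d\lambda}{y}\Big)_{1\leq i\leq k}\in\C^k .
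$$
For polynomials $f$ and for $f=1/(\lambda-e_a)$, the differential has no residues on the affine curve. So these vectors are well defined and holomorphic on $\mathcal O$.

\begin{lemma}\label{l:per}
Let $1\leq k<n$. There is a holomorphic function $\Delta$ on $\mathcal O$ such that $\bP(\lambda^{n-1})$ is a linear combination of $\bP(1),\dots,\bP(\lambda^{n-2})$ wherever $\Delta\neq0$. For each real $\alpha$, the function $\Delta$ does not vanish on any nonempty open set of real polynomials with $R(0)=\alpha$.
\end{lemma}
\pf We work over the field $\mathbb F$ of meromorphic functions on $\mathcal O$. Let $s$ be the least integer for which $\bP(1),\dots,\bP(\lambda^s)$ are dependent, so that $s\leq k\leq n-1$. Let $\Sigma$ be the span of $\bP(1),\dots,\bP(\lambda^{s-1})$. There is a monic $f\in\mathbb F[\lambda]$ of degree $s$ with $\bP(f)=0$. Applying $\pa_a=\pa/\pa e_a$ gives
\begin{equation}\label{der}
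\bP\Big(\pa_af+\frac{f}{2(\lambda-e_a)}\Big)=0 .
\end{equation}

We claim that $f(e_a)\neq0$ in $\mathbb F$. Otherwise $f=(\lambda-e_a)^\ell h$ with $\ell\geq1$ and $h(e_a)\neq0$. The argument of $\bP$ in Eq.~(\ref{der}) would then be
$$
(\lambda-e_a)^{\ell-1}\big((\tfrac12-\ell)h+(\lambda-e_a)\pa_ah\big).
$$
This is a nonzero polynomial of degree less than $s$, contrary to the choice of $s$.

The argument of $\bP$ in Eq.~(\ref{der}) differs from $\frac12f(e_a)/(\lambda-e_a)$ by a polynomial of degree less than $s$. By the claim, $\bP(1/(\lambda-e_a))\in\Sigma$ for every $a$. Next, the differential
$$
d\Big(\frac{\lambda^j}{y}\Big)=\Big(j\lambda^{j-1}-\frac12\sum_{a=1}^d\frac{\lambda^j}{\lambda-e_a}\Big)\frac{d\lambda}y
$$
has zero periods. So $(j-d/2)\bP(\lambda^{j-1})$ is a combination of the $\bP(\lambda^i)$ with $i<j-1$ and of the $\bP(1/(\lambda-e_a))$. Since $n<d/2$, induction gives $\bP(\lambda^{j-1})\in\Sigma$ for $1\leq j\leq n$.

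Take for $\Delta$ a nonzero $s\times s$ minor of $(\bP(1),\dots,\bP(\lambda^{s-1}))$, or $\Delta=1$ if $s=0$. The first assertion follows from Cramer's rule. The minor is homogeneous under $R\mapsto\tau R$. It is invariant under $R(\lambda)\mapsto R(\lambda+\tau)$, which changes the columns by a unipotent matrix. The first deformation is transversal to the hyperplane $R(0)=\alpha$ if $\alpha\neq0$. The second is transversal if $\alpha=0$, because then $R'(0)\neq0$. If $\Delta$ vanished on a real open piece of the hyperplane, it would vanish on a complex one. It would then vanish on an open subset of $\mathcal O$, which is impossible. \epf

We cover the polynomials with simple zeros by countably many such balls. Let $\mathcal E$ consist of the real polynomials of degree $d$ with $R(0)=\alpha$ that have a multiple zero, or that annihilate $\Delta$ for one of these balls and one of the countably many choices of fewer than $n$ cycles. By Lemma~\ref{l:per}, $\mathcal E$ is a countable union of proper real-analytic subsets of open sets. In particular, it has Lebesgue measure zero and is meagre.

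\begin{proposition}\label{p:generic}
Let $m,n\geq1$ and $\alpha\in\R$ be arbitrary, and let $R\notin\mathcal E$. Every real finite-gap potential with spectral polynomial $R$ that is bounded in $x$ lies on one of the tori of Corollary~\ref{c:tori}, and its $x$-orbit is dense in that torus. In particular, it comes from a Neumann type system on $S^n$ and extends to a global quasi-periodic solution of the whole hierarchy.
\end{proposition}
\pf Let $\Psi^t$ be the local action of $\R^n$ on the manifold $M_R$, and let $\mathbf e=(1,0,\dots,0)$ be the direction of $x$. By Lemma~\ref{l:bdd}, the closure of the $x$-orbit is compact. It therefore contains a minimal nonempty compact $x$-invariant set $\cK$.

We first show that $\cK$ is a torus. For small $t$, the map $\Psi^t$ is defined near $\cK$ and commutes with the $x$-flow. So $\Psi^t\cK$ is again minimal, and it either equals $\cK$ or is disjoint from it. The small $t$ with $\Psi^t\cK=\cK$ form a closed local subgroup of $\R^n$. Near $0$ this subgroup coincides with a linear subspace $L$, and $\mathbf e\in L$. In the chart $t\mapsto\Psi^tV$ at any $V\in\cK$, the set $\cK$ is given by $t\in L$. Hence $\cK$ is a compact connected manifold on which $L$ acts transitively, and $\cK=L/\Gamma$ for a lattice $\Gamma$. Let $T_1,\dots,T_k$ be a basis of $\Gamma$, and suppose that $k<n$.

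The simple points are dense in $M_R$ by Lemma~\ref{l:red}. So Eq.~(\ref{abel}) extends the $\theta_l$ to smooth closed forms on $M_R$. Along the loop $\ell_i:s\mapsto\Psi^{sT_i}V$, $0\leq s\leq1$, the points $(\mu_j,A(\mu_j))$ trace out a cycle $\gamma_i$ on the curve $y^2=-R$. We have
\begin{equation}\label{loop}
\oint_{\ell_i}\theta_l=-\frac12\oint_{\gamma_i}\frac{\lambda^{l-1}d\lambda}{y},\qquad 1\leq l\leq n .
\end{equation}
To justify this at nonsimple points, note that the local Abel sums $\sum_j\int^{(\mu_j,y_j)}\lambda^{l-1}d\lambda/y$ are analytic functions of $V$. Away from the branch points, a cluster of zeros of $B$ stays on one sheet, and its contribution is a contour integral against $d\log B$. If $B$ vanishes at a branch point $e$, then $A(e)=0$ and $B_\lambda(e)C(e)=-R'(e)\neq0$. So this zero $\mu$ is simple, and the local parameter $y=A(\mu)$ is analytic in $V$. By density, Eq.~(\ref{theta}) holds everywhere in this sense, which gives Eq.~(\ref{loop}).

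Write $\mathbf e=\sum\xi_iT_i$. For $1\leq l<n$, Eq.~(\ref{abel}) shows that $\oint_{\ell_i}\theta_l$ is the $t_l$-component of $T_i$. Hence $\sum\xi_i\oint_{\ell_i}\theta_l=0$. By Eq.~(\ref{loop}), the linear functional $\xi$ annihilates $\bP(1),\dots,\bP(\lambda^{n-2})$. Since $R\notin\mathcal E$, it also annihilates $\bP(\lambda^{n-1})$.

On the other hand, $\oint_{\ell_i}\theta_n$ does not depend on the base point $V\in\cK$. Averaging over $V$ with the Haar probability measure of $\cK$, we obtain
$$
\sum_i\xi_i\oint_{\ell_i}\theta_n=\int_{\cK}\theta_n(X_0)\,dV=-\int_{\cK}\frac{dV}{B_n}\neq0,
$$
because $B_n$ has a constant sign on $\cK$. This contradiction proves that $k=n$. So $\cK$ is a compact component of $M_R$, and it contains the original $x$-orbit. Proposition~\ref{p:converse} and Corollary~\ref{c:tori} complete the proof. \epf

In the self-adjoint case no exceptional set is needed for the Neumann representation. The next proof adapts the Weyl function argument of \cite{GH,EGHKT} so that nothing is assumed about $R$.

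\begin{proposition}\label{p:sa}
Let $m=2$, $\alpha<0$ and $v>0$. Every nonconstant real finite-gap potential that is bounded in $x$ comes from the Neumann type system (\ref{con2}), (\ref{N0}). In particular, Eq.~(\ref{sol}) at $t=0$ gives all nonconstant bounded finite-gap initial data of the 2CH equation with $\rho>0$.
\end{proposition}
\pf Fix a nonreal $\lambda$. For a nontrivial solution $\phi$ of Eq.~(\ref{sp}), put $\|\phi\|^2=|\phi|^2+|\phi_x|^2$ and $I={\rm Im}(\phi_x\bar\phi/\lambda)/{\rm Im}\,\lambda$. Then, with positive constants $\delta$ and $\delta'$,
$$
I_x=-\frac{|\phi_x|^2-\alpha|\phi|^2}{|\lambda|^2}-v|\phi|^2\leq-\delta\|\phi\|^2\leq-\delta'|I| .
$$
Thus $\|\phi\|\to\infty$ as $x\to+\infty$ if $I(x_0)\leq0$, and as $x\to-\infty$ if $I(x_0)\geq0$.

By Lemma~\ref{l:bdd}, $V(\lambda)$ is bounded in $x$. So Eq.~(\ref{nil}) excludes $R(\lambda)=0$, and $V(\lambda)$ has distinct eigenvalues $\pm y$. Its eigenvectors can be chosen as $(\phi_\pm,\phi_{\pm,x})^T$ with solutions $\phi_\pm$. The spectral projections are bounded and the Wronskian is constant, so $\|\phi_+\|\,\|\phi_-\|$ is bounded. Hence the two solutions cannot grow at the same end, and $I_+(x_0)I_-(x_0)<0$ for every $x_0$. In particular $\phi_\pm(x_0)\neq0$. The relations $B\phi_{\pm,x}=(\pm y-A)\phi_\pm$ now show that $B(\lambda)\neq0$ and that $h=y/(\lambda B)$ is not real.

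Choose $x_0$ so that $V$ is simple. We may take the branch of $y=\sqrt{-R}$ in the upper half-plane so that $0<\arg h<\pi$. On the real axis, $\arg h$ is constant between consecutive zeros of $\lambda BR$. It drops by $\pi$ when a zero of $\lambda B$ is passed from right to left. Therefore any two of the $n+1$ real zeros of $\lambda B$ are separated by a zero of $R$. At each of them $R<0$, whereas $R>0$ near $\pm\infty$. So $V$ is admissible, and Proposition~\ref{p:converse} applies.

The last assertion follows from Corollary~\ref{c:2CH}, since a bounded $\tilde u$ is determined by $u=\tilde u_{xx}-\tilde u$. \epf

For $m=2$ and $\alpha\neq0$, the signs in Proposition~\ref{p:sa} are the only ones with this property.

\begin{proposition}\label{p:ex}
Let $m=2$, and prescribe either $v>0$ and $\alpha>0$, or $v<0$ and $\alpha\neq0$. There is a smooth periodic finite-gap potential of order two that comes from none of the systems (\ref{Yk}).
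\end{proposition}
\pf Take $R_0(\zeta)=r(\zeta-\zeta_1)(\zeta-\zeta_2)(\zeta-\zeta_3)$ with $\zeta_1<\zeta_2<0$. If $r>0$, let $\zeta_3<\zeta_1$. If $r<0$, let $\zeta_3>\zeta_2$ and $\zeta_3\neq0$. Then $(\zeta_1,\zeta_2)$ is a gap. The value $R_0(0)=-r\zeta_1\zeta_2\zeta_3$ can be any positive number in the first case and any nonzero number in the second.

Corollary~\ref{c:tori} with $m=n=1$ gives a periodic potential $\alpha+\zeta v(x)$, where $v$ has the sign of $r$. Its polynomial is $B=1-\zeta/\mu(x)$ with $\mu(x)\in[\zeta_1,\zeta_2]$. Substituting $\zeta=\lambda^2$, we obtain the finite-gap potential $(u,v)=(0,v)$ with $B=1-\lambda^2/\mu(x)$. Its matrix is reduced, because $R_0(\lambda^2)$ has simple zeros. The zeros of $B$ are nonreal, so by Lemma~\ref{l:red} every nonzero polynomial solution of $\cL\tilde B=0$ has nonreal zeros. But $\Pi(\lambda)S_\lambda(p,p)$ has only real zeros, since $\sum p_j^2/(z-1/\lambda_j)\neq0$ for nonreal $z$. \epf

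In summary, the ncHD hierarchy admits a Neumann type reduction on the real unit sphere for every $\alpha$ and any number of components. This reduction accounts for all nonconstant finite-gap solutions that are bounded in every time. Outside a null set of spectral polynomials, it also accounts for all nonconstant finite-gap potentials that are bounded in $x$. We have not determined the smallest possible exceptional set, nor which of the exceptional potentials stay bounded under an individual time flow.

\end{document}
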